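\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,xcolor,colortbl,url}
\newcommand{\mk}{\cellcolor{blue!15}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Commuting Pairs in Quasigroups via Alternating Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite quasigroup is a set $Q$ with an operation $*$ whose Cayley table is a Latin square. An ordered pair $(x,y)$ of its elements commutes if $x*y=y*x$. Allsop and Wanless determined, for every $n$, the possible numbers of commuting pairs in a quasigroup of order $n$. We give a short elementary proof of their theorem, with no need for a computer. The main step divides a commutative quasigroup into pieces that can be made non-commutative independently of one another.
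\end{abstract}

\section{Introduction}

A \emph{quasigroup} is a non-empty set $Q$ with a binary operation $*$ for which the maps $x\mapsto a*x$ and $x\mapsto x*a$ are bijections of $Q$, for all $a\in Q$. Its \emph{order} $|Q|$ will always be finite. We call $(x,y)\in Q^2$ a \emph{commuting pair} if $x*y=y*x$. Write $\C(n)$ for the set of integers that occur as the number of commuting pairs in a quasigroup of order $n$, and put
\[
\D(n)=\{n,n+2,n+4,\ldots,n^2-6\}\cup\{n^2\}.
\]

In a non-abelian group at most $5/8$ of all pairs commute~\cite{Gus}. For quasigroups, Lycan~\cite{Lyc} proved that the proportion can be any rational in $(0,1]$. This fact, together with a determination of the least order for each proportion, is also announced in the seminar abstract~\cite{May}. Allsop and Wanless~\cite{AW} found the exact spectrum for every order.

\begin{thm}\label{t:main}
We have $\C(4)=\D(4)\setminus\{10\}$ and $\C(5)=\D(5)\setminus\{17\}$. For all other positive integers $n$ we have $\C(n)=\D(n)$.
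\end{thm}

From this they deduced a description of the set $\K(q)$ of orders of quasigroups in which the proportion of commuting pairs is $q$.

\begin{thm}\label{t:Kq}
Let $a<b$ be coprime positive integers, let $q=a/b$, and let $k$ be the least positive integer for which $kb$ is a square. Then $n\in\K(q)$ if and only if $(q,n)\notin\{(5/8,4),(17/25,5)\}$ and $n=x\sqrt{kb}$ for an integer $x$ such that $xk(b-a)$ is even and
\[
x\ge\max\left\{\frac{\sqrt b}{a\sqrt k},\ \sqrt{\frac{6}{k(b-a)}}\right\}.
\]
\end{thm}

The proof of Theorem~\ref{t:main} in~\cite{AW}, which is the only one we know of, rests on Cruse's embedding theorem~\cite{Cruse}, the existence of incomplete self-orthogonal Latin squares~\cite{ABZZ} and a completion theorem of Bryant and Rodger~\cite{BR}. It also uses partial orthomorphisms and random derangements. Its general argument starts at order $28$. Smaller orders are settled by computation and examples, and the two exceptions by exhaustive search.

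The proof given here uses only two textbook facts about perfect matchings. It has one construction for even orders and one for odd orders. The idea for odd orders is to build a commutative quasigroup that is a union of subquasigroups through a common point. The pairs not inside these subquasigroups then fall automatically into cycles, and the subquasigroups and cycles can all be altered independently. In this way one quasigroup supplies almost the whole spectrum. The induction starts at order $10$, and one short argument explains all the missing values, including the two exceptions. Orders below $10$ still need some examples, which are listed and can be checked by hand.

We retain from~\cite{AW} the plan of applying induction to a subquasigroup of order about $n/2$. Other borrowed ideas are credited where they appear. Notation and standard facts are collected in \S\ref{s:back}, the constructions are in \S\ref{s:prelim}, and the two theorems are proved in \S\ref{s:main}.

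\section{Background}\label{s:back}

We write $[a,b]$ for the set of integers $x$ with $a\le x\le b$. For sets $X,Y$ of integers and an integer $c$, let $X+Y=\{x+y:x\in X,\ y\in Y\}$ and $cX=\{cx:x\in X\}$.

A \emph{Latin square} is a square array in which every row and every column is an arrangement of the same set of symbols. We index its rows and columns by one set $V$, and identify a quasigroup with its Cayley table. Given a Latin square $L$, regard $V$ as the vertex set of a complete graph. An edge $xy$ is \emph{bad} if $L_{xy}\ne L_{yx}$. Otherwise it has \emph{colour} $L_{xy}$. Let $d(L)$ be the number of bad edges, and let $\N(n)$ be the set of values of $d(L)$ over Latin squares of order $n$. Renaming the symbols does not change which edges are bad, so
\[
\C(n)=\{n^2-2d:d\in\N(n)\}.
\]
Theorem~\ref{t:main} therefore says that
\begin{equation}\label{e:goal}
\N(n)=\begin{cases}
\{0,4,5,6\}&\text{if }n=4,\\
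\{0,3\}\cup[5,10]&\text{if }n=5,\\
\{0\}\cup\big[3,\binom n2\big]&\text{otherwise.}
\end{cases}
\end{equation}

The cyclic group $\Z_n$ shows that $0\in\N(n)$. Let $U_n$ be the Latin square indexed by $\Z_n$ with $y-x$ in cell $(x,y)$. Its diagonal is constant, and $xy$ is bad unless $2(x-y)=0$. Thus $d(U_3)=3$, $d(U_4)=4$ and $d(U_5)=10$.

A \emph{subquasigroup} of $Q$ is a non-empty subset $P$ closed under $*$. The product of an element of $P$ and an element outside $P$, in either order, lies outside $P$.

An \emph{alternating cycle} is a cycle $(x_1,\ldots,x_\ell)$ whose edges alternate between two colours $a$ and $b$. To \emph{switch} it, put $a$ in every cell $(x_i,x_{i+1})$ and $b$ in every cell $(x_{i+1},x_i)$, with subscripts modulo $\ell$. Each row and column keeps its set of symbols, and the $\ell$ edges of the cycle become bad. This is a special case of cycle switching~\cite{Wan}.

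The two facts we need about matchings are these. First, the edges of a regular bipartite graph can be partitioned into perfect matchings (K\H{o}nig's theorem~\cite{Kon}). Second, so can the edges of a complete graph of even order $2r$. For the latter, add a vertex $v$ to $\Z_{2r-1}$ and take the translates of the matching that joins $0$ to $v$ and every other $x$ to $-x$.

\section{Preliminary results}\label{s:prelim}

Our first lemma is a doubling construction of a kind familiar from intersection problems for designs~\cite{FF,LRosa}. The use of a permutation to control the edges leaving a subquasigroup follows \cite[Lemmas 3.1--3.3]{AW}. The case $k=m+1$ will be needed only for small orders.

\begin{lem}\label{l:double}
Let $m\ge1$ and let $A$ be a Latin square of order $k$. Suppose that $k=m$, or that $k=m+1$ and $A$ has constant diagonal. Then
\[
\N(k+m)\supseteq\{d(A)\}+\N(m)+k\big(\{0\}\cup[2,m]\big).
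\]
\end{lem}

\begin{proof}
Let $j\in\{0\}\cup[2,m]$ and let $\pi$ be a permutation of $[1,m]$ that moves exactly $j$ points. Take any quasigroup $H=\{h_1,\ldots,h_m\}$ disjoint from $\Z_k$. Index $A$ by $\Z_k$. If $k=m$, rename its symbols $h_1,\ldots,h_m$. If $k=m+1$, give these names to its off-diagonal symbols and overwrite each diagonal entry $A_{xx}$ with $x$. Extend the operation of $H$ to $\Z_k\cup H$ by
\[
x*y=A_{xy},\qquad x*h_i=x+i,\qquad h_i*x=x+\pi(i)\qquad(x,y\in\Z_k).
\]
In both cases $x+1,\ldots,x+m$ are exactly the symbols missing from row $x$ of $A$, and also from column $x$. Hence we obtain a quasigroup. Its bad edges are those of $A$, those of $H$, and the $kj$ edges $xh_i$ with $\pi(i)\ne i$.
\end{proof}

Next we show how to make several independent changes to a commutative quasigroup.

\begin{lem}\label{l:switch}
Let $Q$ be a commutative quasigroup of order $n$. Let $P_1,\ldots,P_s$, where $s\ge0$, be subquasigroups that contain an element $\infty$ and are otherwise disjoint. Suppose that $Q$ has edge-disjoint alternating cycles of lengths $\ell_1,\ldots,\ell_t$, none having an edge inside any $P_i$. Then
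\[
\N(n)\supseteq\N(|P_1|)+\cdots+\N(|P_s|)+\{0,\ell_1\}+\cdots+\{0,\ell_t\}.
\]
\end{lem}

\begin{proof}
Replace each $P_i$ by any quasigroup on the same set, with its symbols renamed so that $\infty*\infty$ is unchanged. Then switch any of the cycles. These changes affect disjoint sets of cells, and each preserves the set of symbols in every row and column. The result is a quasigroup whose bad edges are those of the new subquasigroups and those of the switched cycles.
\end{proof}

We will apply Lemma~\ref{l:switch} to the following quasigroups. They are closely related to the commutative quasigroups with holes that are used to build triple systems (see~\cite[\S1.5]{LRodger}).

\begin{lem}\label{l:union}
Let $m\ge3$ and $m\in\{2r-1,2r-3\}$. Some commutative quasigroup of order $m+2r$ is the union of one subquasigroup of order $m$ and $r$ subquasigroups of order $3$, which share an element $\infty$ and are otherwise disjoint.
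\end{lem}

\begin{proof}
Let $H=\{h_1,\ldots,h_m\}$ be a cyclic group with identity $\infty=h_1$, and let $K$ be a set of $2r$ further elements. We extend the table of $H$ symmetrically to $H\cup K$. Partition the complete graph on $K$ into perfect matchings $F_1,\ldots,F_{2r-1}$, and give the edges of $F_i$ the colour $h_i$ for $i\le m$. For $x\in K$, let $\bar x$ be its partner in $F_1$, and put $x*x=x$ and $x*\infty=\infty*x=\bar x$. Each of the $r$ sets $\{\infty,x,\bar x\}$ is now closed under $*$.

If $m=2r-3$ then $2r$ edges inside $K$ are still uncoloured, two at each vertex. For such an edge $xy$, forbid the four colours $x,\bar x,y,\bar y$ and allow the rest of $K$. Each $z\in K$ is forbidden on four of these edges, namely those at $z$ or $\bar z$. So the bipartite graph joining the edges to their allowed colours is regular of degree $2r-4>0$. Use a perfect matching of this graph to give the edges distinct allowed colours.

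In either case no row has a repeated symbol. Each row indexed by $K$ contains all of $H$ and $2r-m+1$ symbols of $K$, and each symbol of $K$ is in $2r-m+1$ of these rows. Hence the bipartite graph joining these rows to their missing symbols is regular of degree $m-1$. Partition it into perfect matchings $M_2,\ldots,M_m$, and let $x*h_i=h_i*x$ be the symbol matched to row $x$ by $M_i$. Now every row contains every symbol, and by symmetry so does every column.
\end{proof}

\begin{cor}\label{c:odd}
Let $n=m+2r$, where $m\ge3$ and $m\in\{2r-1,2r-3\}$. Then
\[
\N(n)\supseteq\N(m)+3[0,r]+(n-3)[0,r]+2r\big[0,\tfrac{m-1}2\big].
\]
\end{cor}

\begin{proof}
Take $Q$ from Lemma~\ref{l:union}, let $P$ be one of the $r+1$ subquasigroups given there, and let $a\in P\setminus\{\infty\}$. For $x\notin P$, the solution $y$ of $x*y=a$ lies outside $P$. It also lies outside the given subquasigroup containing $x$, since that subquasigroup does not contain $a$. Thus the edges of colour $a$ in $Q\setminus P$ form a perfect matching of $Q\setminus P$, and none is inside any of the given subquasigroups.

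Divide $P\setminus\{\infty\}$ into pairs. The two matchings belonging to a pair form disjoint alternating cycles of total length $n-|P|$. As $P$ varies we get $r$ families of cycles of total length $n-3$ each, and $(m-1)/2$ families of total length $2r$ each. Different families use different colours, so they share no edge. Now apply Lemma~\ref{l:switch}, recalling that $0,3\in\N(3)$.
\end{proof}

\section{Main results}\label{s:main}

\subsection{Proof of Theorem~\ref{t:main}}

We begin by ruling out the values that do not appear in \eqref{e:goal}. The first assertion below is the content of \cite[Lemma 4.1]{AW}.

\begin{lem}\label{l:necessary}
For all $n$ we have $1,2\notin\N(n)$. Also $3\notin\N(4)$ and $4\notin\N(5)$.
\end{lem}

\begin{proof}
Let $Q$ be a quasigroup of order $n$ with $d$ bad edges, where $1\le d\le4$. For $x\in Q$, let $B_x$ be the set of $y$ for which $xy$ is bad. Row $x$ and column $x$ agree outside $B_x$, so
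\begin{equation}\label{e:balance}
\{x*y:y\in B_x\}=\{y*x:y\in B_x\}.
\end{equation}
In particular, no vertex is on exactly one bad edge. Hence $d\in\{3,4\}$ and the bad edges form a cycle $(x_1,\ldots,x_d)$. By \eqref{e:balance} we have $x_{i-1}*x_i=x_i*x_{i+1}$, so all the products $x_i*x_{i+1}$ equal one symbol $a$. Likewise all the products $x_{i+1}*x_i$ equal one symbol $b\ne a$. If $n=d+1$ and $z$ is the vertex off the cycle, then the last occurrences of $a$ and of $b$ must both be in cell $(z,z)$, which is impossible.
\end{proof}

It remains to construct the values listed in \eqref{e:goal}.

\subsubsection{The recursive step}

\begin{lem}\label{l:step}
Let $n\ge10$. If \eqref{e:goal} holds for all smaller orders then it holds for $n$.
\end{lem}

\begin{proof}
If $n$ is even let $m=n/2$. Otherwise let $m$ be whichever of $(n-1)/2$ and $(n-3)/2$ is odd. Then $m\ge5$, so $\N(m)\supseteq\{0,3\}\cup[5,M]$, where $M=\binom m2\ge10$. We first show that $\big[5,\binom n2\big]\subseteq\N(n)$. Note that if $I$ is an interval, and consecutive members of a finite set $X$ differ by at most $|I|$, then $I+X$ is an interval.

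Suppose that $n$ is even. The set $\N(m)+\N(m)$ contains $[5,2M]$, which has $m^2-m-4\ge2m$ elements. So Lemma~\ref{l:double} with $k=m$ gives every integer from $5$ to $2M+m^2=\binom n2$.

Suppose that $n$ is odd, and write $n=m+2r$, so that $m\in\{2r-1,2r-3\}$. The set $\N(m)+3[0,r]$ contains $[5,M+3r]$, which has $M+3r-4\ge n-3\ge2r$ elements. So Corollary~\ref{c:odd} gives every integer from $5$ to
\[
M+3r+(n-3)r+r(m-1)=\binom n2.
\]

In both cases we also get $\N(m)\subseteq\N(n)$. This supplies $0$ and $3$, and it supplies $4$ unless $m=5$.

Finally, let $m=5$, so that $n\le13$. The construction in Lemma~\ref{l:double} or Lemma~\ref{l:union} gives a commutative quasigroup of order $n$ with a subquasigroup $H$ of order $5$. Fix $z\notin H$ and $g\in H$. The equations $h*x_h=z$, for $h\in H$, define five distinct elements $x_h\notin H$. In row $x_g$, only $n-10\le3$ of the columns outside $H$ hold a symbol outside $H$. Hence $x_g*x_h\in H$ for some $h\ne g$. Rename the symbols within the table of $H$ so that $g*h=x_g*x_h$. Then $(g,h,x_h,x_g)$ is an alternating cycle, and switching it shows that $4\in\N(n)$.
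\end{proof}

\subsubsection{Base cases}

We use two lists of examples. For the first, let $\alpha$ be a permutation of an abelian group $G$ and put $x*y=\alpha(x)+y$. An edge $xy$ is bad exactly when $\alpha(x)-x\ne\alpha(y)-y$. This gives the following values of $d$.
\begin{equation}\label{e:table}
\begin{array}{|c|c|c|c|}
\hline
G&\alpha&\text{values of }\alpha(x)-x&d\\
\hline
\Z_4&(0\,1)&1,3,0,0&5\\
\mathbb{F}_4&x\mapsto\omega x,\ \omega\notin\{0,1\}&\text{all different}&6\\
\Z_5&(0\,1)&1,4,0,0,0&7\\
\Z_5&(0\,1)(2\,3)&1,4,1,4,0&8\\
\Z_6&(0\,1\,2)&1,1,4,0,0,0&11\\
\Z_6&(0\,1)(2\,5)&1,5,3,0,0,3&13\\
\Z_6&(0\,1)(2\,4)&1,5,2,0,4,0&14\\
\hline
\end{array}
\end{equation}
The second list is Figure~\ref{f:squares}, where rows and columns are numbered from $0$.

\begin{figure}[htb]
\footnotesize
\setlength{\arraycolsep}{3pt}
\[
\begin{array}{ccccc}
\begin{pmatrix}
3&\mk0&4&\mk1&\mk2\\
1&4&3&\mk2&\mk0\\
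4&3&2&0&1\\
2&1&0&3&4\\
0&2&1&4&3
\end{pmatrix}&
\begin{pmatrix}
4&\mk2&\mk3&\mk1&0\\
3&4&\mk0&\mk2&1\\
1&3&4&\mk0&2\\
2&0&1&4&3\\
0&1&2&3&4
\end{pmatrix}&
\begin{pmatrix}
0&\mk1&\mk2&\mk3&4\\
2&0&\mk1&\mk4&\mk3\\
3&4&0&\mk2&\mk1\\
1&3&4&0&\mk2\\
4&2&3&1&0
\end{pmatrix}&
\begin{pmatrix}
1&0&4&5&2&3\\
0&2&5&4&3&1\\
4&5&3&\mk1&\mk0&\mk2\\
5&4&2&3&\mk1&\mk0\\
2&3&1&0&4&5\\
3&1&0&2&5&4
\end{pmatrix}&
\begin{pmatrix}
1&0&4&5&\mk2&\mk3\\
0&2&5&4&\mk3&\mk1\\
4&5&3&\mk1&0&\mk2\\
5&4&2&3&\mk1&0\\
3&1&0&2&5&4\\
2&3&1&0&4&5
\end{pmatrix}\\
d=5&d=6&d=9&d=5&d=7
\end{array}
\]
\[
\begin{array}{ccc}
\begin{pmatrix}
5&\mk4&\mk3&\mk2&\mk1&0\\
2&5&\mk0&\mk4&\mk3&1\\
4&3&5&\mk1&\mk0&2\\
1&0&4&5&\mk2&3\\
3&2&1&0&5&4\\
0&1&2&3&4&5
\end{pmatrix}&
\begin{pmatrix}
2&0&1&4&3&6&5\\
0&1&2&\mk6&\mk5&3&4\\
1&2&5&\mk0&\mk6&4&3\\
4&5&6&3&\mk0&1&2\\
3&6&0&5&4&2&1\\
6&3&4&1&2&5&0\\
5&4&3&2&1&0&6
\end{pmatrix}&
\begin{pmatrix}
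0&\mk5&\mk6&\mk1&\mk3&\mk2&\mk4\\
4&1&\mk5&\mk6&\mk2&\mk3&\mk0\\
3&0&2&\mk5&\mk6&\mk4&\mk1\\
6&4&1&3&\mk5&\mk0&\mk2\\
5&6&0&2&4&\mk1&\mk3\\
1&2&3&4&0&5&6\\
2&3&4&0&1&6&5
\end{pmatrix}\\
d=10&d=5&d=20
\end{array}
\]
\[
L_8=\begin{pmatrix}
0&1&2&3&6&5&4&7\\
1&2&0&5&7&3&6&4\\
2&0&1&6&4&7&3&5\\
3&5&6&2&1&4&7&0\\
6&7&4&1&0&2&5&3\\
5&3&7&4&2&0&1&6\\
4&6&3&7&5&1&0&2\\
7&4&5&0&3&6&2&1
\end{pmatrix}
\qquad
L_9=\begin{pmatrix}
3&1&7&6&8&0&4&2&5\\
1&4&2&8&7&6&5&3&0\\
7&2&5&3&6&8&0&4&1\\
6&8&3&0&4&7&1&5&2\\
8&7&6&4&1&5&2&0&3\\
0&6&8&7&5&2&3&1&4\\
4&5&0&1&2&3&8&6&7\\
2&3&4&5&0&1&6&7&8\\
5&0&1&2&3&4&7&8&6
\end{pmatrix}
\]
\caption{Small Latin squares. Each bad edge is shaded once, above the diagonal. The squares $L_8$ and $L_9$ are symmetric.}\label{f:squares}
\end{figure}

\begin{lem}\label{l:base}
Equation \eqref{e:goal} holds for $n\le9$.
\end{lem}

\begin{proof}
For $n\le4$, use $\Z_n$, $U_3$, $U_4$ and \eqref{e:table}.

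For $n=5$, Lemma~\ref{l:double} with $A=U_3$ gives $3$, and $U_5$ gives $10$. The values $7,8$ are in \eqref{e:table}, and $5,6,9$ are in Figure~\ref{f:squares}.

For $n=6$, Lemma~\ref{l:double} gives $0,3,6,9,12,15$. Switching one or both of the alternating cycles $(0,1,3,4)$ and $(0,2,3,5)$ in $\Z_6$ gives $4,8$. The values $11,13,14$ are in \eqref{e:table}, and $5,7,10$ are in Figure~\ref{f:squares}.

For $n=7$, Corollary~\ref{c:odd} with $m=3$ gives $3[0,3]+4[0,3]$, which leaves $5,16,19,20$. Lemma~\ref{l:double} with $A=U_4$ gives $16,19$, and $5,20$ are in Figure~\ref{f:squares}.

For $n=8$, Lemma~\ref{l:double} gives $\{0,4,5,6\}+\{0,4,5,6\}+\{0,8,12,16\}$, which leaves $3,7,15$. For these, apply Lemma~\ref{l:switch} to $L_8$, with the subquasigroup $\{0,1,2\}$ and the cycles $(0,3,1,5)$ and $(0,6,1,7,5,3,2,4)$.

For $n=9$, note that our squares of order $5$ with $6$, $9$ and $10$ bad edges have constant diagonals. So Lemma~\ref{l:double} gives
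\[
\{6,9,10\}+\{0,4,5,6\}+\{0,10,15,20\}=\{6\}\cup[9,16]\cup[19,36].
\]
To get $3,4,7,8,17,18$, apply Lemma~\ref{l:switch} to $L_9$, with the subquasigroup $\{6,7,8\}$, the cycle $(0,3,5,1,4,2)$ and the three cycles $(i,7,i+3,8)$ for $i\in[0,2]$. To get $5$, exchange the entries of rows $1$ and $6$ of $L_9$ in columns $0,1,3,6$. The bad edges are then $01$, $06$, $13$, $16$ and $36$.
\end{proof}

Lemmas~\ref{l:step} and~\ref{l:base} establish \eqref{e:goal} for all $n$, and with it Theorem~\ref{t:main}.

\subsection{Proof of Theorem~\ref{t:Kq}}

For completeness we include the deduction, which is the one made in~\cite{AW}.

\begin{proof}[Proof of Theorem~\ref{t:Kq}]
By Theorem~\ref{t:main}, we have $n\in\K(q)$ exactly when $qn^2\in\D(n)$ and $(q,n)$ is neither $(5/8,4)$ nor $(17/25,5)$. The number $qn^2$ is an integer if and only if $b$ divides $n^2$. Comparing exponents of primes, this means that $n=x\sqrt{kb}$ for a positive integer $x$. In that case $qn^2=x^2ka$ and $n^2-qn^2=x^2k(b-a)>0$. So $qn^2\in\D(n)$ if and only if $x^2ka\ge x\sqrt{kb}$ and $x^2k(b-a)$ is even and at least $6$. These are the stated conditions on $x$.
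\end{proof}

\end{document}
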